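# STARLING: Approximating Minimum Hub Labelings in All-Pairs Shortest Paths Time

Claude

*Autonomous unpublished manuscript*

*"Birds of a feather flock together."* – English proverb

**Abstract.** A hub labeling, or 2-hop cover, answers distance and reachability queries from two lists of vertices. Its minimum size can be approximated within a factor $O(\log n)$, which is best possible unless P = NP, and the fastest published algorithm takes time $O(n^3\log n)$. We present STARLING, a randomized algorithm that attains this factor, for every $\ell_p$ norm of the label sizes, with polylogarithmically many $(\min,+)$ matrix products. A converse reduction shows that the problem has the same complexity as all-pairs shortest paths, up to polylogarithmic factors. In particular, it is solvable in truly subcubic time on all directed graphs with polynomially bounded integer lengths. The running time improves to $\tilde O(n^\omega)$ for reachability, to $\tilde O(n^{(3+\omega)/2})$ for unweighted graphs, and to $\tilde O(mn+n^2)$ for graphs with unique shortest paths.

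**Keywords:** Hub Labeling, 2-Hop Cover, Random Sampling, Matrix Multiplication

## 1 Introduction

Hub labelings, introduced by Cohen, Halperin, Kaplan and Zwick [13], are a standard index for distances and reachability in graphs. Each vertex stores its distances to and from a few *hubs*. The hubs are chosen so that every connected pair of vertices shares a hub on one of its shortest paths. The average label size determines the space of the index, and the maximum label size bounds the query time.

Cohen et al. gave a greedy $O(\log n)$-approximation of the smallest labeling, which runs in time $O(n^5)$ (see [7]). Delling, Goldberg, Savchenko and Werneck [15] reduced this to $O(n^3\log n)$ in 2014, and theirs is still the bound quoted in recent work [10]. The constructions used on large graphs [1, 2] are faster, but have no comparable guarantee.

The greedy algorithm works with all triples $(u,w,v)$ such that $w$ lies on a shortest path from $u$ to $v$. Even a path has $\Theta(n^3)$ such triples. The distances themselves can be computed much faster in sparse or unweighted graphs and, by a recent result of Alman and Vassilevska Williams [3], in truly subcubic time in general. This leaves open whether finding a near-optimal labeling is harder than computing the distances that it encodes.

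**Our contributions.** We show that it is not. We propose STARLING (*STAR peeLING*), which gives the following results for the average label size, the maximum label size, and every $\ell_p$ norm in between.

- We compute an $O(\log n)$-approximate labeling with polylogarithmically many $(\min,+)$ products (Sections 4.1–4.3). Conversely, $O(\log n)$ labelings of any size determine a $(\min,+)$ product (Section 5). The problem is therefore equivalent to all-pairs shortest paths (APSP) up to polylogarithmic factors, and by [3] it is solvable in time $\tilde O(n^{2.9995})$.

- We obtain time $\tilde O(n^\omega)$ for reachability labels and $\tilde O(n^{(3+\omega)/2})$ for unweighted graphs, where $\omega<2.372$ is the matrix multiplication exponent. The same method attains the Kortsarz–Peleg ratio for the sparsest 2-spanner in time $\tilde O(n^\omega)$ (Section 4.3).

- When shortest paths are unique, we need only $\tilde O(n^2)$ time after computing them, and no matrix multiplication (Section 4.4). For fixed $p<\infty$ the ratio improves to $O(\log D)$, where $D$ is the largest number of vertices on a shortest path. This ratio was previously obtained by solving a linear program with up to $\Theta(n^3)$ variables [5].

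## 2 Related work

Cohen et al. [13] treat hub labeling as a set cover problem. Each set is a *star*: one hub, together with the vertices that store it. A nearly best star is found by repeatedly deleting low-degree vertices from an auxiliary graph. Kortsarz and Peleg [20] had used dense stars in the same way for 2-spanners. Delling et al. [15] accelerate this algorithm, but still choose one star at a time. Babenko, Goldberg, Gupta and Nagarajan [6] extend the $O(\log n)$ ratio to all $\ell_p$ norms.

Angelidakis, Makarychev and Oparin [5] prove that a ratio $o(\log n)$ is NP-hard for $p=1$ and $p=\infty$. For unique shortest paths they introduce *pre-hubs* and use them to round a linear program. Section 4.4 uses their notion and both of their rounding steps. Our addition is that pre-hubs can be checked in quadratic time, which lets sampling and reweighting [12, 17] replace the linear program.

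Two of our ingredients come from parallel algorithms. Deleting all low-degree vertices at once is due to Bahmani, Kumar and Vassilvitskii [8]. Choosing many sets at once in set cover goes back to Berger, Rompel and Shor [9], and we use the version with geometrically increasing probabilities analysed by Grunau et al. [18] and Dhulipala et al. [16]. Censor-Hillel and Dory [11] choose many stars at once for 2-spanners in a distributed model, where local computation is not the measured cost. We also use the observation of Ullman and Yannakakis [25] that random vertices hit all long paths. Sparse navigable graphs are another implicit covering problem that has recently been solved faster than its set system can be listed [14, 19].

## 3 Preliminaries

### 3.1 Graphs and Hub Labelings

Let $G=(V,E)$ be a directed graph with $n$ vertices, $m$ arcs, and nonnegative integer lengths bounded by a fixed polynomial in $n$. Write $d(u,v)$ for the distance from $u$ to $v$. We assume that $n$ exceeds a suitable constant. *With high probability* means with probability $1-O(1/n)$, and $\tilde O$ hides powers of $\log n$.

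Each vertex $v$ has two *terminals* $v^+$ and $v^-$, and $X$ is the set of all $2n$ terminals. Every ordered pair $(u,v)$ with $d(u,v)<\infty$, including $u=v$, defines a *demand* $e=\{u^+,v^-\}$. Its possible hubs are
$$I(e)=\{w\in V: d(u,w)+d(w,v)=d(u,v)\}.$$
Let $R$ be the set of demands.

An *entry* is a pair $(x,w)\in X\times V$. A set $H$ of entries gives terminal $x$ the *label* $L_H(x)=\{w:(x,w)\in H\}$.

**Definition 3.1.** $H$ *covers* the demand $e=\{x,y\}$ if $L_H(x)\cap L_H(y)\cap I(e)\ne\emptyset$. It is a *hub labeling* if it covers every demand.

The entry $(u^+,w)$ is stored with $d(u,w)$, and $(v^-,w)$ with $d(w,v)$. Entries with infinite distance cover nothing and are dropped from the output. If all lengths are zero, a hub labeling is a 2-hop cover for reachability.

Fix $p\in[1,\infty]$ and define
$$\|H\|=\Big(\frac1{2n}\sum_{x\in X}|L_H(x)|^p\Big)^{1/p},$$
with $\|H\|=\max_x|L_H(x)|$ for $p=\infty$. Let $\mathrm{OPT}$ be the minimum of $\|H\|$ over hub labelings. Every terminal belongs to a demand, so $1\le \mathrm{OPT}\le n$.

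In an undirected graph one usually keeps a single label per vertex. Merging $L_H(v^+)$ and $L_H(v^-)$ transfers our results to that version at the cost of a factor 2.

### 3.2 Matrix Products and Tail Bounds

The $(\min,+)$ product is $(A\star A')[i,j]=\min_k(A[i,k]+A'[k,j])$. Let $\mathrm{MP}(n)\ge n^2$ be the time to compute it for $n\times n$ matrices whose entries are polynomially bounded integers or $\infty$. APSP takes $O(\log n)$ products, and one product is an instance of APSP on $3n$ vertices. By [3], $\mathrm{MP}(n)=O(n^{2.9995})$ deterministically. This exponent has since been lowered, for example in [24].

Let $\omega$ be such that two $n\times n$ integer matrices can be multiplied with $O(n^\omega)$ operations. We use two results from [4]. A $(\min,+)$ product whose finite entries are integers in $[-h,h]$ takes time $\tilde O(hn^\omega)$. All distances in an unweighted directed graph take time $\tilde O(n^{(3+\omega)/2})$.

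If $Y$ is a sum of $r$ independent $\{0,1\}$ variables, then [22]
$$\Pr(Y\ge t)\le 2^{-t}\qquad\text{for all }t\ge 6\,\mathbb E Y.\tag{1}$$
By Hoeffding's inequality, each of the events $Y\ge\mathbb EY+\varepsilon r$ and $Y\le\mathbb EY-\varepsilon r$ has probability at most $\exp(-2\varepsilon^2r)$.

## 4 STARLING: Efficient Construction of Near-Optimal Hub Labelings

Section 4.1 describes the procedure at the core of STARLING, and Section 4.2 turns it into an approximation algorithm. Section 4.3 bounds the running time, and Section 4.4 treats unique shortest paths. All proofs are in the Appendix.

### 4.1 Simultaneous Peeling of Stars

The procedure takes a nonempty set $U_0$ of demands with positive *weights* $\mu(e)$, and a positive *price* $c_x$ for each terminal. Write $\mu(x)$ for the total weight of the demands of $U_0$ that contain $x$. Write $c(H)=\sum_{(x,w)\in H}c_x$. The goal is a set $H$ of low price that leaves little weight uncovered.

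We allow a weaker notion than covering. A *settling rule* says whether $H$ *settles* a demand $\{x,y\}$. The answer must depend only on $L_H(x)$ and $L_H(y)$, covered demands must be settled, and adding entries must never unsettle a demand. Until Section 4.4, settled simply means covered.

The procedure accesses the graph through two operations.

- $\mathtt{Remove}(U,H)$ returns the demands of $U$ that $H$ does not settle.
- $\mathtt{Probe}(C,S)$ takes a set $C$ of entries and a set $S$ of pairs $(x,e)$ with $x\in e$. It returns each $(x,w)\in C$ for which some $(x,\{x,y\})\in S$ has $w\in I(\{x,y\})$ and $(y,w)\in C$.

It maintains the set $U$ of unsettled demands and a set $C$ of candidate entries. The *star* $C_w$ consists of the entries of $C$ with hub $w$. Let $E_w$ be the set of demands of $U$ covered by $C_w$. For $(x,w)\in C$, let $\deg(x,w)$ be the weight of the demands of $E_w$ that contain $x$.

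We compare each degree with the corresponding price by sampling. To *classify* $C$, draw $r=\lceil1280\ln n\rceil$ independent sets $S$ and call $\mathtt{Probe}(C,S)$ on each. A set $S$ contains each pair $(x,e)$ with $x\in e\in U$ independently, with probability $\min\{1,\mu(e)/c_x\}$. An entry is *heavy* if at least $9r/16$ of the probes return it, and *light* otherwise.

**Algorithm 1:** $\mathtt{Peel}(U_0,\mu,c)$

```
 1  U ← U0;  C ← X × V;  H ← ∅;  K ← ⌈log2 n⌉
 2  for k = 0, ..., K:
 3      declare every hub open
 4      while some hub is open:
 5          classify C
 6          for each open hub w:
 7              if the light entries of C_w have total price > c(C_w)/2:
 8                  delete them from C
 9              else: close w
10      select each hub w independently with probability 2^(k−K),
        and add the selected stars C_w to H
11      if c(H) > 50 μ(U0): restart from line 1
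12      U ← Remove(U, H)
13  return H
```

A closed star covers weight at least proportional to its price. Stars selected together may overlap. However, stars only shrink and the selection probability only doubles, so a demand is likely to be removed before many stars pay for it.

**Theorem 4.1.** *Suppose that all prices are within a factor $n^2$ of each other, and let $\sigma=\sum_x\mu(x)/c_x$. The output of $\mathtt{Peel}$ satisfies $c(H)\le50\mu(U_0)$. With probability $1-O(n^{-3})$, both of the following hold.*

1. *For every hub labeling $H^*$, the demands of $U_0$ not settled by $H$ have weight at most $c(H^*)$.*
2. *The procedure makes $O(\log^4n)$ probes, each with $|S|=O(\sigma+\log n)$, and $O(\log^2n)$ calls to $\mathtt{Remove}$. Its other steps take time $\tilde O(n^2)$.*

Neither this theorem nor the results of Section 4.2 use any property of the sets $I(e)$ other than that they are nonempty.

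### 4.2 STARLING

#### 4.2.1 Non-uniform Prices

Theorem 4.1 controls a linear function of the label sizes, whereas we need to control their norm. We give each terminal a budget that depends on its share of the weight, and set the prices by Hölder's inequality.

Given a nonempty set $U$ of demands, weights $\mu$, and a guess $B\ge1$ for $\mathrm{OPT}$, let
$$s_x=\frac12\Big(1+\frac{n\,\mu(x)}{\mu(U)}\Big).$$
Let the budget $b_x$ be the power of two in $[Bs_x^{1/p},\,2Bs_x^{1/p})$, and set
$$c_x=\frac{\mu(U)\,s_x}{16\,n\,b_x}.\tag{2}$$
The procedure $\mathtt{Partial}(U,\mu,B)$ computes $H=\mathtt{Peel}(U,\mu,c)$. It then empties every label with $|L_H(x)|>\Gamma b_x$, where $\Gamma=12800$, and returns the result.

**Proposition 4.2.** *The output $H$ of $\mathtt{Partial}$ satisfies $\|H\|\le2\Gamma B$. With probability $1-O(n^{-3})$, the bounds of Theorem 4.1(2) hold with $|S|=O(nB)$ and, if $B\ge\mathrm{OPT}$, the demands of $U$ not settled by $H$ have weight at most $\mu(U)/4$.*

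#### 4.2.2 STARLING Algorithm

Algorithm 2 doubles its guess until a logarithmic number of partial covers suffices. Its input is $U_0=R$ unless stated otherwise.

**Algorithm 2:** STARLING$(U_0)$

```
1  for B = 1, 2, 4, ... while B < n:
2      U ← U0;  H ← ∅
3      repeat ⌊log2 n⌋ + 1 times, stopping if U = ∅:
4          H' ← Partial(U, unit weights, B)
5          H ← H ∪ H';  U ← Remove(U, H')
6      if U = ∅: return H
7  return X × V
```

**Proposition 4.3.** *The output $H$ of STARLING covers $U_0$. With high probability, every guess satisfies $B<2\,\mathrm{OPT}$, and $\|H\|=O(\log n)\cdot\mathrm{OPT}$. The constant does not depend on $p$.*

### 4.3 Upper Bounds on the Running Time

A probe asks whether an equation among three distances has a solution. By the triangle inequality, the equation can hold only at a minimum, so a $(\min,+)$ product answers the question. Alternatively, when $\mathrm{OPT}$ is small the samples are small and can be scanned directly.

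**Theorem 4.4.** *There are randomized algorithms that always output a hub labeling and, with high probability, have approximation ratio $O(\log n)$ and the following running times:*

1. *$\tilde O(\mathrm{MP}(n))$ in general;*
2. *$\tilde O(n^\omega)$ for reachability;*
3. *$\tilde O(n^2\,\mathrm{OPT})$ if the distance matrix is given;*
4. *$\tilde O(n^{(3+\omega)/2})$ if all lengths equal 1.*

A *2-spanner* of an undirected graph is a subgraph in which the endpoints of every original edge are at distance at most 2. A different choice of the sets $I(e)$ gives the ratio of [20] for this problem.

**Corollary 4.5.** *In an undirected graph without isolated vertices, a 2-spanner with $O(\log(2+m/n))$ times the minimum number of edges can be computed in time $\tilde O(n^\omega)$, with high probability.*

### 4.4 Unique Shortest Paths

Suppose now that the lengths are positive and that each demand $\{u^+,v^-\}$ has exactly one shortest path $\pi(u,v)$. The paths out of $u$ form a tree $T(u^+)$ rooted at $u$. The paths into $v$ form a tree $T(v^-)$ rooted at $v$.

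Probes are now cheap. After adding $B$ random vertices to every label, only paths with $\tilde O(n/B)$ vertices remain uncovered, and a probe walks along $O(nB)$ of them. The obstacle is $\mathtt{Remove}$, which may have to intersect $n^2$ pairs of labels. We avoid these intersections by taking the pre-hub condition of [5] as the settling rule.

**Definition 4.6.** In this section, $H$ *settles* $\{u^+,v^-\}$ if $\pi(u,v)$ contains vertices $a\in L_H(u^+)$ and $a'\in L_H(v^-)$ such that $a'$ comes no later than $a$.

This rule can be evaluated for all demands in time $O(n^2)$. Turning settled demands into covered ones costs a logarithmic factor, so we cannot also afford the logarithmic factor lost by Algorithm 2. Instead of taking the union of the partial solutions, we arrange that each demand is settled by half of them and round their average. The rounding is that of [5], and we prove it in the form that we need.

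**Lemma 4.7.** *Suppose that $\|H_t\|\le\beta$ for $t=1,\dots,\tau$, where $\tau=O(\log n)$, and that each demand of $U$ is settled by at least $\tau/2$ of the sets $H_t$. Given the trees, one can compute a set $H$ that covers $U$. With high probability this takes time $\tilde O(n^2)$ and*
$$\|H\|=O(\min\{p+\log D,\ \log n\})\cdot\beta.$$

**Algorithm 3:** STARLING-Unique

```
1  compute all distances and all trees T(x);  τ ← ⌈12 log2 n⌉
2  for B = 1, 2, 4, ... while B < n:
3      Z ← B independent uniformly random vertices
4      U ← the demands whose path avoids Z;  μ ← unit weights on U
5      for t = 1, ..., τ:
6          H_t ← Partial(U, μ, B)          (H_t ← ∅ if U = ∅)
7          halve μ(e) for every e ∈ U settled by H_t
8      if every e ∈ U is settled by at least τ/2 of the sets H_t:
9          return (X × Z) ∪ H, with H given by Lemma 4.7
10 return X × V
```

**Theorem 4.8.** *STARLING-Unique always outputs a hub labeling. With high probability its approximation ratio is $O(\min\{p+\log D,\log n\})$ and it spends time $\tilde O(n^2)$ after line 1. Its total running time is then $O(mn)+\tilde O(n^2)$.*

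## 5 Lower Bounds

The following reductions use layered graphs and binary search, as in [26]. They apply to labelings of any size.

**Theorem 5.1.** *Suppose that an algorithm outputs some hub labeling, with its stored distances, in time $F(n,m)$ on graphs with $n$ vertices and at most $m$ arcs.*

1. *If it works for all polynomially bounded positive lengths, then a $(\min,+)$ product can be computed in time $O\big((F(3n,3n^2)+n^2)\log n\big)$.*
2. *If it works for reachability, then a triangle in an undirected graph can be detected in time $O(F(4n,6m)+n^2)$.*
3. *If it works for unique shortest paths, then the minimum length of a cycle in a directed graph with positive lengths can be computed in time $O(F(2n,2m)+n^2)$, with high probability.*

Theorems 4.4(1) and 5.1(1) give the equivalence stated in the introduction.

**Corollary 5.2.** *Let $\gamma\ge2$. On directed graphs with polynomially bounded nonnegative integer lengths, $O(\log n)$-approximate hub labeling has a randomized $\tilde O(n^\gamma)$-time algorithm if and only if APSP does.*

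By part 2, an algorithm for reachability labels polynomially faster than matrix multiplication would give such an algorithm for triangle detection. For part 3, Lincoln, Vassilevska Williams and Williams [21] reduce $(2q+1)$-clique to the shortest cycle problem with $m=\Theta(n^{1+1/q})$, for every integer $q\ge1$. At these densities, a combinatorial $O(mn^{1-\varepsilon})$-time algorithm in Theorem 4.8 would give a combinatorial clique algorithm polynomially faster than exhaustive search.

## 6 Conclusions

We have shown that approximating the minimum hub labeling within the best possible order of ratio has the same complexity as APSP, up to polylogarithmic factors. For reachability and for unique shortest paths, our running times also match, up to such factors, the best known times for computing all the answers that the labeling encodes.

Two special cases remain open. We do not obtain time $\tilde O(mn)$ on sparse graphs with tied shortest paths, and our bound for unweighted graphs exceeds the known bounds for unweighted APSP. We have not optimized the constants or logarithmic factors, and we make no claim about practical performance.

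## A Appendix

### A.1 Proofs of Section 4.1

**Proof of Theorem 4.1.** Line 11 guarantees the bound on $c(H)$.

An *attempt* is an execution from line 1 to the next restart or return. We first analyse one attempt with line 11 disabled. Since $H$ only grows, the real attempt restarts exactly when the modified one ends with $c(H)>50\mu(U_0)$. The sets $U$ and $C$ only shrink during an attempt.

*Number of probes.* Whenever a hub stays open, the price of its star falls by more than half. A nonempty star has price between $\min_xc_x$ and $2n^3\min_xc_x$, and a hub with an empty star is closed at its next test. Hence each while loop has $O(\log n)$ iterations. The attempt makes $O(\log^2n)$ classifications, $O(\log^3n)$ probes, and $O(\log n)$ calls to $\mathtt{Remove}$.

*Accuracy.* Condition on the state before a classification, and fix $(x,w)\in C$. One probe returns this entry with probability
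$$q=1-\prod_{e\in E_w,\ x\in e}\big(1-\min\{1,\mu(e)/c_x\}\big).$$
If $\deg(x,w)<c_x/2$, then $q<1/2$ by the union bound. If $\deg(x,w)\ge c_x$, then either some factor is zero or the product is at most $\exp(-\deg(x,w)/c_x)$. In that case $q\ge1-\exp(-1)>10/16$.

By Hoeffding's inequality with $\varepsilon=1/16$, the implications
$$\text{heavy}\ \Rightarrow\ \deg(x,w)\ge c_x/2,\qquad\text{light}\ \Rightarrow\ \deg(x,w)<c_x\tag{3}$$
fail with probability at most $\exp(-r/128)\le n^{-10}$. Call the attempt *accurate* if (3) holds for all entries in all its classifications. This has probability at least $1-n^{-7}$.

*Unsettled weight.* Assume that the attempt is accurate. Let $U'$ be the final value of $U$, and let $H^*$ be a hub labeling. For each $e=\{x,y\}\in U'$, fix $w\in I(e)$ with $(x,w),(y,w)\in H^*$.

In step $k=K$ every star is selected. If both $(x,w)$ and $(y,w)$ were still in $C$ at that point, then $e$ would be covered and removed. So at least one of them was deleted. Charge $\mu(e)$ to the one deleted first, breaking ties arbitrarily.

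Consider an entry $(x,w)$ that receives a charge, and the classification that caused its deletion. At that time, every demand charged to $(x,w)$ was in $U$ and had both of its entries with hub $w$ in $C$. All these demands were therefore counted in $\deg(x,w)$, which was less than $c_x$ by (3). Only entries of $H^*$ are charged, so $\mu(U')\le c(H^*)$. Every demand of $U_0\setminus U'$ is settled by the final $H$, because adding entries never unsettles a demand.

*Price.* When $w$ is closed, its heavy entries have price at least $c(C_w)/2$. Neither $C_w$ nor $U$ changes between that moment and line 10. In an accurate attempt, (3) therefore gives
$$2\mu(E_w)=\sum_{(x,w)\in C_w}\deg(x,w)\ge c(C_w)/4$$
at line 10. Let $M_e$ count the pairs $(k,w)$ such that $w$ is selected in step $k$ while $e\in E_w$. Then an accurate attempt satisfies
$$c(H)\le8\sum_{e\in U_0}\mu(e)M_e.\tag{4}$$

We claim that $\mathbb EM_e\le3$. Here we do not condition on accuracy. Let $\mathcal F_k$ be the history just before line 10 of step $k$. Let $N_k$ be the number of hubs $w$ with $e\in E_w$ at that time, and put $\lambda_k=2^{k-K}N_k$. Then $\mathbb EM_e=\sum_k\mathbb E\lambda_k$, and $\lambda_0\le2^{-K}n\le1$.

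Let $A_k$ be the event that at least one of these $N_k$ hubs is selected in step $k$. It satisfies $\Pr(A_k\mid\mathcal F_k)\ge1-\exp(-\lambda_k)$. If $A_k$ occurs, then $e$ leaves $U$ and all later $N_j$ are zero. In particular, the events $A_k$ are disjoint. If $A_k$ does not occur, then $N_{k+1}\le N_k$, so $\lambda_{k+1}\le2\lambda_k$. Using $1+\lambda\le\exp(\lambda)$, we get for $k<K$
$$\mathbb E[\lambda_{k+1}\mid\mathcal F_k]\le2\lambda_k\exp(-\lambda_k)\le2\big(1-\exp(-\lambda_k)\big)\le2\Pr(A_k\mid\mathcal F_k).$$
Summing gives $\mathbb EM_e\le1+2\sum_k\Pr(A_k)\le3$.

*Restarts.* By (4) and Markov's inequality, an attempt restarts with probability at most $24/50+n^{-7}<1/2$. With probability $1-O(n^{-3})$ there are therefore at most $\lceil3\log_2n\rceil$ attempts, all accurate.

Each sample $S$ has expected size at most $\sigma$. By (1), its size exceeds $6\sigma+10\log_2n$ with probability at most $n^{-10}$. Drawing a sample and processing the answer of a probe take time $O(n^2)$. A union bound completes the proof. ∎

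### A.2 Proofs of Section 4.2

**Proof of Proposition 4.2.** Since $\sum_x\mu(x)=2\mu(U)$, the average of $s_x$ over the $2n$ terminals is 1. Also $1/2\le s_x\le(n+1)/2$. The prices (2) are therefore within a factor $2(n+1)\le n^2$ of each other, and Theorem 4.1 applies.

The normalized $\ell_p$ norm of the budgets is at most $2B$. This gives $\|H\|\le2\Gamma B$, and also $\sum_xb_x\le4nB$.

From $\mu(x)\le2s_x\mu(U)/n$ and (2) we obtain
$$\mu(x)\le32\,b_xc_x.\tag{5}$$
Hence $\sigma\le32\sum_xb_x\le128nB$, which bounds the sample sizes.

Now let $B\ge\mathrm{OPT}$, and let $H^*$ be an optimal labeling. By Hölder's inequality,
$$c(H^*)\le\frac{\mu(U)}{8B}\cdot\frac1{2n}\sum_xs_x^{1-1/p}\,|L_{H^*}(x)|\le\frac{\mu(U)}{8B}\,\|H^*\|\le\frac{\mu(U)}8.$$
So the output $H_0$ of $\mathtt{Peel}$ leaves weight at most $\mu(U)/8$ unsettled.

If the label of $x$ is emptied, then (5) gives $\mu(x)\le32c_x|L_{H_0}(x)|/\Gamma$. The demands containing such terminals therefore have weight at most
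$$\frac{32\,c(H_0)}{\Gamma}\le\frac{1600\,\mu(U)}{\Gamma}=\frac{\mu(U)}8.$$
No other demand is affected, so the unsettled weight is at most $\mu(U)/4$. ∎

**Proof of Proposition 4.3.** Both return statements give a set that covers $U_0$. Let $B^*$ be the least power of two that is at least $\mathrm{OPT}$, so that $B^*<2\,\mathrm{OPT}$.

Suppose that the guess $B^*$ is tried. By Proposition 4.2, with high probability each iteration divides $|U|$ by at least 4. Since $|U_0|\le n^2<4^{\lfloor\log_2n\rfloor+1}$, the algorithm then returns.

A return at any guess $B\le B^*$ has $\|H\|\le2\Gamma B(\log_2n+1)$, by the triangle inequality. If line 7 is reached without trying $B^*$, then $\|X\times V\|=n\le B^*<2\,\mathrm{OPT}$. ∎

### A.3 Proofs of Section 4.3

**Proof of Theorem 4.4.** STARLING calls $\mathtt{Partial}$ $O(\log^2n)$ times. By Propositions 4.2 and 4.3, for parts 1–3 it suffices to compute the distances and to implement one call of each operation in the stated time.

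*Part 1.* Compute the distances by repeated squaring. To answer a probe for the entries $(u^+,w)$, define
$$A[u,v]=\begin{cases}-d(u,v)&\text{if }(u^+,\{u^+,v^-\})\in S,\\ \infty&\text{otherwise,}\end{cases}\qquad A'[v,w]=\begin{cases}d(w,v)&\text{if }(v^-,w)\in C,\\ \infty&\text{otherwise.}\end{cases}$$
An entry $(u^+,w)\in C$ with $d(u,w)=\infty$ is never returned. If $d(u,w)<\infty$, every finite term of $(A\star A')[u,w]$ satisfies
$$d(w,v)-d(u,v)\ge-d(u,w),$$
with equality exactly when $w\in I(\{u^+,v^-\})$. So the entry is returned if and only if $(A\star A')[u,w]=-d(u,w)$. The entries $(v^-,w)$ are handled in the same way in the reversed graph.

For $\mathtt{Remove}$, put $Q[u,w]=d(u,w)$ if $(u^+,w)\in H$ and $Q'[w,v]=d(w,v)$ if $(v^-,w)\in H$, with $\infty$ elsewhere. The demand $\{u^+,v^-\}$ is covered if and only if $(Q\star Q')[u,v]=d(u,v)$.

*Part 2.* When all lengths are zero, every matrix in part 1 has entries in $\{0,\infty\}$. Each product is then a Boolean product.

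*Part 3.* A probe tests all $n$ hubs for each of its $O(nB)$ pairs, in time $O(n^2B)$.

For $\mathtt{Remove}$, store $H$ as a table and as lists, and scan one of the two labels of each demand. Inside a call $\mathtt{Partial}(U,\mu,B)$ with unit weights, this takes time $O(n^2+\sum_x\mu(x)|L_H(x)|)$. Here $\mu(x)\le n$ and $|U|\le n^2$, so $s_x\le n^2/|U|$ and $b_x\le2Bn^2/|U|$. Line 11 of $\mathtt{Peel}$ ensures $c(H)\le50|U|$ at every call to $\mathtt{Remove}$. By (5),
$$\sum_x\mu(x)|L_H(x)|\le32\,\big(\max_xb_x\big)\,c(H)=O(n^2B).$$
The same bound holds in line 5 of Algorithm 2. Finally, $B<2\,\mathrm{OPT}$ with high probability.

*Part 4.* Compute the distances by [4], and let $z=\lceil n^{(\omega-1)/2}\rceil$. We make two runs and return the better labeling.

The first run uses part 3, and is abandoned once it exceeds the $\tilde O(n^2z)$ time bound that is valid when $\mathrm{OPT}\le z$. If $\mathrm{OPT}\le z$, it gives the required ratio with high probability.

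The second run draws a set $Z$ of $z$ independent uniform vertices. In time $O(n^2z)$ it finds $U_0=\{e\in R:I(e)\cap Z=\emptyset\}$. A fixed set of at least $5(n/z)\ln n$ vertices is missed by $Z$ with probability at most $n^{-5}$. So with high probability every demand of $U_0$ has distance at most $h=\lceil5(n/z)\ln n\rceil$. If this fails, the run outputs $X\times V$.

Otherwise, run STARLING$(U_0)$ as in part 1, replacing all distances larger than $h$ by $\infty$. This changes no answer: if $\{u^+,v^-\}\in U_0$ and $w\in I(\{u^+,v^-\})$, then $d(u,w)\le h$ and $d(w,v)\le h$. Each product now takes time $\tilde O(hn^\omega)$. Adding $X\times Z$ to the output gives a hub labeling of norm at most $z+O(\log n)\,\mathrm{OPT}$. This is the required ratio if $\mathrm{OPT}>z$.

Both $n^2z$ and $hn^\omega$ are $\tilde O(n^{(3+\omega)/2})$. ∎

**Proof of Corollary 4.5.** Take $p=1$, and let $N[u]$ be the closed neighbourhood of $u$. For each edge $uv$, create the demands $\{u^+,v^-\}$ and $\{v^+,u^-\}$, both with $I(e)=N[u]\cap N[v]$. Every terminal belongs to a demand, so $1\le\mathrm{OPT}\le n$.

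Let $f\ge n/2$ be the number of edges of a sparsest 2-spanner. Its closed neighbourhoods form labels that cover all demands, so $\mathrm{OPT}\le1+2f/n\le4f/n$. Conversely, given $H$, take the edge $uw$ for each entry $(u^\pm,w)\in H$ with $uw\in E$. These at most $|H|$ edges join the endpoints of each covered demand by a path of length at most 2.

After discarding the entries $(u^\pm,w)$ with $w\notin N[u]$, a probe is two Boolean products and $\mathtt{Remove}$ is one. For each power of two $B\le2n$, start from all demands and perform $t=\lceil\log_4(2m/n)\rceil$ iterations of lines 4–5 of Algorithm 2. Then add the edges of the remaining demands. Return the smallest spanner found.

For the guess with $\mathrm{OPT}\le B<2\,\mathrm{OPT}$, with high probability at most $2m/4^t\le n\le2f$ demands remain. Moreover $|H|\le4\Gamma nBt=O(tf)$. ∎

### A.4 Proofs of Section 4.4

**Proof of Lemma 4.7.** *Thinning.* Give each vertex $w$ of $T(x)$ the mass $|\{t:(x,w)\in H_t\}|$. Process the tree from the leaves upward. Let $\rho(w)$ be the mass of $w$ plus the sum of $\rho$ over its unchosen children, and choose $w$ if $\rho(w)\ge\tau/4$. Let $P$ be the set of all entries $(x,w)$ such that $w$ is chosen in $T(x)$.

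Each unit of mass contributes to $\rho(w)$ for at most one chosen $w$. Hence $|L_P(x)|\le(4/\tau)\sum_t|L_{H_t}(x)|$, and so $\|P\|\le4\beta$. A downward path without chosen vertices has mass at most the value of $\rho$ at its top, which is less than $\tau/4$.

Fix $\{u^+,v^-\}\in U$. For each $H_t$ that settles it, take vertices $a_t,a'_t$ as in Definition 4.6. Let $g$ be a median of the vertices $a_t$ along $\pi(u,v)$.

- For at least $\tau/4$ indices, $a_t$ lies on $\pi(g,v)$. This is a downward path in $T(u^+)$, so it contains some $a\in L_P(u^+)$.
- For at least $\tau/4$ indices, $a_t$ lies on $\pi(u,g)$, and hence so does $a'_t$. Read from $g$ to $u$, this is a downward path in $T(v^-)$, so it contains some $a'\in L_P(v^-)$.

Thus $P$ settles every demand of $U$.

*Covering.* Rank $V$ by a uniformly random permutation. A *record* of $(x,a)$ is an ancestor $w$ of $a$ in $T(x)$, possibly $a$ itself, that has the least rank on the tree path between $a$ and $w$. Let $H$ consist of all entries $(x,w)$ such that $w$ is a record of some $(x,a)\in P$.

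For a demand $\{u^+,v^-\}\in U$, take $a$ and $a'$ as above. The vertex of least rank on $\pi(a',a)$ is a record of both $(u^+,a)$ and $(v^-,a')$, and it lies on $\pi(u,v)$. So $H$ covers $U$, whatever the permutation.

*Size.* Let $Y(x,a)$ be the number of records of $(x,a)$. Going up from $a$, the $i$-th vertex is a record with probability $1/i$. These events are independent, because the successive relative ranks in a random permutation are independent. By (1),
$$\Pr(Y(x,a)\ge t)\le2^{-t}\qquad\text{for all }t\ge6(1+\ln D).\tag{6}$$
Hence, with probability $1-O(n^{-3})$, all $Y(x,a)$ are $O(\log n)$. In that case $\|H\|=O(\beta\log n)$.

For finite $p$, (6) also gives $(\mathbb E\,Y(x,a)^p)^{1/p}=O(p+\log D)$. By Minkowski's inequality,
$$\big(\mathbb E|L_H(x)|^p\big)^{1/p}=O(p+\log D)\,|L_P(x)|.$$
Therefore $(\mathbb E\|H\|^p)^{1/p}=O(p+\log D)\,\beta$. By Markov's inequality, $\|H\|$ is at most twice this bound with probability at least $1/2$. We keep the best of $\lceil3\log_2n\rceil$ independent permutations.

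*Time.* Thinning takes time $O(\tau n^2)$. For each tree and each vertex $a$, we compute a pointer to the nearest ancestor of smaller rank, if there is one. We proceed from the root, and find this ancestor by following pointers from the parent of $a$. Only records of the parent are visited, so this takes $O(\log n)$ steps with high probability. Following the pointers from $a$ then lists its records. The total time is $\tilde O(n^2)$. ∎

**Proof of Theorem 4.8.** Definition 4.6 is a settling rule: it depends only on the two labels, it is preserved by adding entries, and a covered demand is settled with $a=a'$. The output is a hub labeling, because $X\times Z$ covers $R\setminus U$ and the set of Lemma 4.7 covers $U$.

*Ratio.* Suppose that $B\ge\mathrm{OPT}$. By Proposition 4.2, with high probability each execution of line 7 multiplies $\mu(U)$ by at most $\frac14+\frac12\cdot\frac34=\frac58$. A demand settled by $j$ of the sets $H_t$ has final weight $2^{-j}$, so
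$$2^{-j}\le n^2(5/8)^\tau\le2^{-\tau/2}.$$
The last inequality holds because $\log_2(8/5)-\frac12>\frac16$ and $\tau\ge12\log_2n$. Thus $j\ge\tau/2$, and the test in line 8 succeeds.

As in Proposition 4.3, with high probability the algorithm either returns at a guess $B<2\,\mathrm{OPT}$, or reaches line 10 with $n<2\,\mathrm{OPT}$. In the second case the ratio is less than 2. In the first case it follows from $\|X\times Z\|\le B$ and Lemma 4.7 with $\beta=2\Gamma B$.

*Time.* Line 1 takes time $O(mn+n^2\log n)$ with Dijkstra's algorithm. Line 4 takes time $O(n^2)$ by traversing the trees.

With probability at least $1-n^{-3}$, every path that avoids $Z$ has at most $5(n/B)\ln n$ vertices. A probe walks along the paths of its $O(nB)$ pairs, so it takes time $O(n^2\log n)$.

To evaluate the settling rule for a set $H$, traverse each tree $T(x)$ once. For every vertex, record its deepest ancestor in $L_H(x)$, allowing the vertex itself. For the demand $\{u^+,v^-\}$, this gives the last vertex $a$ of $L_H(u^+)$ and the first vertex $a'$ of $L_H(v^-)$ on $\pi(u,v)$. The demand is settled exactly when both exist and $d(u,a')\le d(u,a)$. Hence $\mathtt{Remove}$ and line 7 take time $O(n^2)$.

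There are $O(\log^2n)$ calls to $\mathtt{Partial}$, so the time after line 1 is $\tilde O(n^2)$ with high probability. ∎

### A.5 Proofs of Section 5

**Proof of Theorem 5.1.** *Part 1.* By shifting the entries and replacing $\infty$ with a large number, we may assume that the two matrices $A,A'$ have entries in $\{1,\dots,M\}$, with $M$ polynomial in $n$. Let $\Theta$ be a matrix of thresholds in $\{0,\dots,2M\}$.

Build a graph with three layers of $n$ vertices, indexed by $i$, $k$ and $j$. It has arcs $i\to k$ of length $2A[i,k]$, arcs $k\to j$ of length $2A'[k,j]$, and arcs $i\to j$ of length $2\Theta[i,j]+1$. Compute a hub labeling of this graph.

If $(A\star A')[i,j]>\Theta[i,j]$, the direct arc is the only shortest path from $i$ to $j$, so the hub of this demand is $i$ or $j$. The labeling then contains $(i^+,j)$ or $(j^-,i)$, stored with the distance $2\Theta[i,j]+1$. Conversely, if either entry is present with this distance, then $(A\star A')[i,j]>\Theta[i,j]$.

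One labeling thus decides all $n^2$ comparisons in $O(n^2)$ further time. A simultaneous binary search finds the product with $O(\log M)$ labelings.

*Part 2.* Take four copies $v_1,\dots,v_4$ of each vertex $v$. For every edge $uv$ and every $i\le3$, add the arcs $u_i\to v_{i+1}$ and $v_i\to u_{i+1}$. Then $v_1$ reaches $v_4$ exactly when $v$ lies in a triangle. Each of these $n$ queries takes time $O(n)$ from the labels.

*Part 3.* Add a copy $v'$ of each vertex $v$. For each arc $u\to v$, add an arc $u\to v'$ of the same length. The minimum cycle length is then $\min_vd(v,v')$.

Let $N=n^6$. Replace each length $\ell$ by $2nN\ell+\xi$, where the numbers $\xi$ are independent and uniform in $\{1,\dots,N\}$. The perturbation of a simple path is less than $2nN$. So new shortest paths are also old shortest paths, and the old distances are recovered by dividing by $2nN$ and rounding down.

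The isolation lemma [23] states that, under such random weights, a nonempty family of subsets of a $k$-element set has a unique member of minimum weight with probability at least $1-k/N$. Apply it with $k=2m$ to the old shortest paths of each of the at most $4n^2$ pairs. With high probability all new shortest paths are unique. One labeling and $n$ queries, each taking time $O(n)$, then give the answer. ∎
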